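\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\qed}{{\hfill$\blacksquare$}}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GL}{\mathcal{G}_\LL}
\newcommand{\CN}{\CC^{N}}
\newcommand{\CNs}{(\CC^*)^{N}}
\newcommand{\PN}{\PP^{N-1}}
\newcommand{\ZN}{\ZZ^{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\KP}{{\mathbb K}_\sP}
\newcommand{\Pb}{\sP^{2\bullet}}
\newcommand{\Pw}{\sP^{2\circ}}
\newcommand{\Pe}{\sP^{1}}
\newcommand{\va}{\mathbf{a}}
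\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vY}{\mathbf{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gb}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{Chow Forms, Plane Sections and\\ Quivers with Superpotential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Stienstra writes the Chow forms of codimension $2$ orbit closures of a diagonal group in $\PN$ as determinants of a matrix read off from a quiver with superpotential. We give an elementary proof. On the lines of one suitable plane, vectors of monomials diagonalize the matrix. This identity replaces the toric degree computation of the original proof. It also shows that the determinant is not zero.
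\end{abstract}

\section{Introduction.}\label{section:introduction}
Work on the AdS/CFT correspondence has produced algorithms which attach a quiver with superpotential to a toric Calabi-Yau threefold \cite{HV}. In Stienstra's formulation \cite{S1} the input is a rank $2$ lattice $\LL\subset\ZN$ and the output is a quiver $\sP$ with $N$ nodes. The lattice also defines a subgroup $\GL$ of $\CNs$, whose general orbits have codimension $2$ in $\PN$. The main result of \cite{S2}, Theorem 2 there, says that the Chow forms of the closures of these orbits are determinants of the complementary bi-adjacency matrix of $\sP$. We reprove it here as Theorem \ref{thm:main}.

The only earlier proof that we know is the one in \cite{S2}; the sequel \cite{S3} quotes the result. That proof shows that the Chow form divides the determinant and then compares degrees. For this it passes to the saturation of $\LL$, counts the components of an orbit, and invokes three results: a Chow form has the same degree as its variety, the degree of a toric variety is the volume of a polytope, and this volume can be computed by Gale duality. The comparison also requires the determinant to be non-zero modulo the Pl\"ucker relations, which is not verified there.

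Our proof uses none of these degree results, and torsion in $\ZN/\LL$ needs no separate treatment. Let $M(x,y)$ be the $d\times d$-matrix in question, evaluated at the line through $x$ and $y$. In Proposition \ref{prop:plane} we find $d$ points $p_1,\ldots,p_d$ of the orbit in one plane. In Proposition \ref{prop:kernel} we attach to each of them a row vector and a column vector. With these vectors collected in matrices $S$ and $T$, one has for all $x,y$ in the plane
\begin{equation}\label{eq:diagonal}
S\,M(x,y)\,T\,=\,\diag\bigl(\gamma_1\det(p_1,x,y),\,\ldots,\,\gamma_d\det(p_d,x,y)\bigr)\,,\qquad\gamma_m\neq0\,.
\end{equation}
This gives both the non-vanishing and the degree. Apart from the definition of a Chow form, the ingredients are linear algebra and the implicit function theorem.

Several ideas are borrowed. The equivariance of $M$, its vanishing row sums and the resulting divisibility are from \cite{S2}; we reprove them. Proposition \ref{prop:plane} is a small instance of the polyhedral homotopy method of Huber and Sturmfels \cite{HS}. Kernel vectors at the points of a linear section are a standard tool for determinantal representations; see \cite{V} for plane curves and \cite{SV} \S2 in general. The criteria in \cite{SV} \S2 and \cite{KV} \S2 for a determinant to be a Chow form assume the non-vanishing and the degree. Closest to (\ref{eq:diagonal}) is Theorem A of Agostini, Kummer and Park \cite{AKP}, where a diagonal pairing on general fibers of linear projections is a hypothesis. What we add is that the left and right kernel vectors of the quiver force such a pairing, that its diagonal can be computed, and that one plane is enough. Other formulas for Chow forms are in \cite{DS,ES}.

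The proof occupies Sections \ref{section:lattice}--\ref{section:lines}. Section \ref{section:Adeterminant} returns to the application made in \cite{S2}, and Section \ref{section:examples} has two examples.

\section{The lattice $\LL$ and a plane section.}\label{section:lattice}
Fix a rank $2$ subgroup $\LL\subset\ZN$ whose elements have coordinate sum $0$. In particular $N\geq3$. Let $B$ be a $2\times N$-matrix whose rows form a basis of $\LL$, and call its columns $\gb_1,\ldots,\gb_N$. Write $\va_i$ for the class of the basis vector $\ve_i$ in $\ZN/\LL$, a group which may have torsion. The coordinate sum induces $\ol{h}:\ZN/\LL\rightarrow\ZZ$ with $\ol{h}(\va_i)=1$.

We multiply vectors coordinatewise, write $\one=(1,\ldots,1)$, and put $\sigma^\gb=(\sigma^m,\sigma^n)$ for $\gb=(m,n)$. Define
$$
F:\CNs\rightarrow(\CC^*)^2\,,\quad F(x):=x_1^{\gb_1}\cdots x_N^{\gb_N}\,,\qquad\GL:=\ker F\,.
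$$
The homomorphism $F$ is onto, and its logarithmic derivative at $p$ is the map $x\mapsto B(p^{-1}x)$. The group $\GL$ has dimension $N-2$ and contains the scalars. We also view $p\in\GL$ as the character of $\ZN/\LL$ with $p(\va_i)=p_i$.

Choose $\vc\in\RR^2$ outside all half-lines $\RR_{\geq0}\gb_i$. Let $L_\vc$ be the set of pairs $\{i,j\}$ such that $\vc=\lambda\gb_i+\mu\gb_j$ with $\lambda,\mu>0$. For such a pair $\gb_i$ and $\gb_j$ are linearly independent. Set
$$
\va_0:=\sum_{\{i,j\}\in L_\vc}|\det(\gb_i,\gb_j)|\,(\va_i+\va_j)\,,\qquad
d:=\tfrac12\ol{h}(\va_0)=\sum_{\{i,j\}\in L_\vc}|\det(\gb_i,\gb_j)|\,.
$$

\begin{proposition}\label{prop:plane}
There are a $3$-dimensional subspace $E\subset\CN$ and pairwise non-proportional vectors $p_1,\ldots,p_d\in E\cap\GL$ such that $B(p_m^{-1}E)=\CC^2$ for every $m$.
\end{proposition}

\proof
Let $E_0$ be the space of vectors $(f(1),\ldots,f(N))$ with $f$ a polynomial of degree $\leq2$. Any three of the $N$ coordinates form a coordinate system on $E_0$. We look for solutions of $F(x)=\tau^\vc$ in $E_0$, for small real $\tau>0$.

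Take $\{i,j\}\in L_\vc$, with $\vc=\lambda\gb_i+\mu\gb_j$, and a third index $k$. Let $x(\sigma,\rho)$ be the vector in $E_0$ with $(x_i,x_j,x_k)=(\sigma,\rho,1)$. Only the coordinates $i$ and $j$ of $x(0,0)$ vanish. So $F(x(\sigma,\rho))=\sigma^{\gb_i}\rho^{\gb_j}U(\sigma,\rho)$, where $U$ is holomorphic near $(0,0)$ with values in $(\CC^*)^2$. With $\sigma=\tau^\lambda\xi$ and $\rho=\tau^\mu\eta$ our equation becomes
$$
\xi^{\gb_i}\eta^{\gb_j}\,U(\tau^\lambda\xi,\tau^\mu\eta)=(1,1)\,.
$$
The map $(\xi,\eta)\mapsto\xi^{\gb_i}\eta^{\gb_j}$ is an unramified covering of $(\CC^*)^2$ of degree $|\det(\gb_i,\gb_j)|$. Hence, when the parameters $\tau^\lambda,\tau^\mu$ are $0$, there are $|\det(\gb_i,\gb_j)|$ solutions, each with non-zero Jacobian. By the implicit function theorem they persist, distinct and with non-zero Jacobian, for small $\tau>0$.

All pairs together give $d$ vectors $q_m\in E_0\cap\CNs$ with $F(q_m)=\tau^\vc$ and $B(q_m^{-1}E_0)=\CC^2$. Vectors from the same pair are not proportional, since they are distinct and have $x_k=1$. For small $\tau$, neither are vectors from different pairs, since their limits $x(0,0)$ have their zeros in different places. Now pick $g$ with $F(g)=\tau^\vc$ and put $E=g^{-1}E_0$, $p_m=g^{-1}q_m$.
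\qed

\section{The quiver $\sP$ and its matrix.}\label{section:quiver}
The quiver with superpotential $\sP$ has nodes $1,\ldots,N$, a finite set $\Pe$ of arrows, and finite sets $\Pb$ and $\Pw$ of black and white cells. An arrow $e$ runs from node $s(e)$ to node $t(e)$. It belongs to one black cell $\vb(e)$ and one white cell $\vw(e)$. The following condition and Condition \ref{condition LP} below are the hypotheses of \cite{S2}.

\begin{condition}\label{condition P}
\mbox{}
\begin{enumerate}
\item $\sP$ is connected and contains neither loops nor oriented $2$-cycles.
\item $\sharp\Pb=\sharp\Pw$.
\item The arrows of any one cell can be arranged into a closed oriented path.
\end{enumerate}
\end{condition}

By the third item, each cell has equally many arrows entering and leaving a given node, and hence so has the whole quiver. The cells glue to a closed surface, and connectedness is understood for this surface too: one can get from any cell to any other by crossing arrows. The hypothesis is used in this sense in the proof of \cite{S2} Theorem 1. Section \ref{section:examples} settles what happens if only the graph is connected.

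\begin{definition}\label{def:matrix}
\textup{(\cite{S2})} The \emph{complementary bi-adjacency matrix} of $\sP$ has rows indexed by $\Pb$, columns indexed by $\Pw$, and entries
$$
\KP^c(\vz,\vu)_{\vb,\vw}\,:=\,u_1\cdots u_N\sum_{e:\,\vb(e)=\vb,\,\vw(e)=\vw}z_e\,u_{s(e)}^{-1}u_{t(e)}^{-1}\,.
$$
\end{definition}

For $x,y\in\CN$ let $Y_{ij}=x_iy_j-x_jy_i$ be the Pl\"ucker coordinates. We substitute $\vY=(Y_{s(e)t(e)})_{e\in\Pe}$ for $\vz$ and put $M(x,y):=\KP^c(\vY,\one)$. The entries of $M$ are alternating bilinear forms, and
\begin{equation}\label{eq:translate}
\KP^c(\vY,\vu)\,=\,u_1\cdots u_N\,M(\vu^{-1}x,\vu^{-1}y)\,.
\end{equation}

\section{Compatibility and kernel vectors.}\label{section:compatibility}

\begin{condition}\label{condition LP}
The cells carry labels $\ep_\vb,\ep_\vw\in\ZN/\LL$ which satisfy
\begin{equation}\label{eq:labels}
\ep_{\vb(e)}-\ep_{\vw(e)}=\va_{s(e)}+\va_{t(e)}\quad(e\in\Pe)\,,\qquad
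\sum_{\vb}\ep_\vb-\sum_{\vw}\ep_\vw=\va_0\,.
\end{equation}
\end{condition}

By the first equation and connectedness, $\ol{h}$ takes a single value $k$ on the white labels and the value $k+2$ on the black ones. The second equation then gives
\begin{equation}\label{eq:size}
\sharp\Pb=\sharp\Pw=d\,.
\end{equation}
For $p\in\GL$ we define a row vector and a column vector, all entries of which are non-zero:
$$
l_p:=\bigl(p(-\ep_\vb)\bigr)_{\vb\in\Pb}\,,\qquad r_p:=\bigl(p(\ep_\vw)\bigr)_{\vw\in\Pw}\,.
$$

\begin{proposition}\label{prop:kernel}
Under Conditions \ref{condition P} and \ref{condition LP} there is a constant $\kappa\neq0$ such that for all $p\in\GL$ and $x,y\in\CN$
\begin{gather}
\label{eq:kernel}
l_p\,M(p,y)=0\,,\qquad M(p,y)\,r_p=0\,,\\
\label{eq:pairing}
l_p\,M(x,y)\,r_p=\kappa\det\bigl(B(p^{-1}x),\,B(p^{-1}y)\bigr)\,.
\end{gather}
\end{proposition}

\proof
The first equation in (\ref{eq:labels}) gives
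$$
\diag(l_p)\,M(x,y)\,\diag(r_p)=M(p^{-1}x,p^{-1}y)\,.
$$
So we may assume $p=\one$, and then all entries of $l_p$ and $r_p$ equal $1$.

An arrow $e$ contributes $y_{t(e)}-y_{s(e)}$ to $M(\one,y)$. These terms add up to $0$ around every black cell and around every white cell. This is (\ref{eq:kernel}).

The left-hand side of (\ref{eq:pairing}) is the alternating form $\omega(x,y)=\sum_eY_{s(e)t(e)}$. As equally many arrows enter and leave node $i$, the $i$-th row of the matrix of $\omega$ is
$$
\sum_{s(e)=i}(\ve_{s(e)}+\ve_{t(e)})\,-\sum_{t(e)=i}(\ve_{s(e)}+\ve_{t(e)})\,.
$$
Modulo $\LL$ each summand is $\ep_{\vb(e)}-\ep_{\vw(e)}$, and every cell occurs equally often in the two sums. So the row lies in $\LL$. Therefore $\omega(x,y)=0$ if $By=0$, and $\omega$ descends to $\CN/\ker B\cong\CC^2$. This means that $\omega(x,y)=\kappa\det(Bx,By)$ for some $\kappa$. Finally take any arrow, say from $i$ to $j$. No arrow runs from $j$ to $i$, so $\omega(\ve_i,\ve_j)>0$ and $\kappa\neq0$.
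\qed

\section{Lines in a plane and the Chow form.}\label{section:lines}
The functions $Y_{ij}$ of $(x,y)$ generate the homogeneous coordinate ring $\cR_{2,N}$ of the Grassmannian $\GG(2,N)$ of lines in $\PN$. We give them degree $1$.

\begin{definition}\label{def:chow}
\textup{(see \cite{GKZ} Ch.~3 \S2)}
Let $\cX\subset\PN$ be a subvariety of pure codimension $2$. The lines which meet $\cX$ form a hypersurface in $\GG(2,N)$, and the ideal of this hypersurface in the factorial ring $\cR_{2,N}$ is principal. Any generator is called a \emph{Chow form of $\cX$}.
\end{definition}

Distinct components of $\cX$ give distinct irreducible hypersurfaces. So a generator is a product of Chow forms of the components, as in the definition used in \cite{S2}.

\begin{theorem}\label{thm:main}
Let Conditions \ref{condition P} and \ref{condition LP} hold. For every $\vu\in\CNs$ the element $\det\KP^c(\vY,\vu)$ of $\cR_{2,N}$ is a Chow form of the orbit closure $\ol{\GL[\vu]}\subset\PN$.
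\end{theorem}

\proof
Multiplication by $\vu^{-1}$ carries $\ol{\GL[\vu]}$ to $\cX:=\ol{\GL[\one]}$. By (\ref{eq:translate}) it is therefore enough to compare $D:=\det M$ with a Chow form $C$ of $\cX$. By (\ref{eq:kernel}) we have $D(p,y)=0$ for $p\in\GL$ and all $y$. By continuity the same holds whenever $[p]\in\cX$. So $C$ divides $D$.

Take $E$ and $p_1,\ldots,p_d$ from Proposition \ref{prop:plane}, fix a basis of $E$, and from now on let $x,y\in E$. The $3\times3$-determinants $\det(p_m,x,y)$ are pairwise non-proportional linear forms in $x\wedge y\in\bigwedge^2E\cong\CC^3$. An alternating form on $E$ which vanishes for $x=p_m$ descends to $E/\CC p_m$, so it is a multiple of $\det(p_m,x,y)$.

By (\ref{eq:kernel}) the alternating form $l_{p_k}M(x,y)\,r_{p_m}$ vanishes both for $x=p_k$ and for $x=p_m$. For $k\neq m$ it is therefore zero. For $k=m$ it is $\gamma_m\det(p_m,x,y)$, and $\gamma_m\neq0$ by (\ref{eq:pairing}), because $B(p_m^{-1}E)=\CC^2$. This proves (\ref{eq:diagonal}), where $S$ has rows $l_{p_k}$ and $T$ has columns $r_{p_m}$. By (\ref{eq:size}) all matrices in (\ref{eq:diagonal}) are square, so $D$ is not identically zero on $E\times E$.

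Its divisor $C$ thus restricts to a non-zero form on $\bigwedge^2E$. This form vanishes where $\det(p_m,x,y)$ does, since $[p_m]\in\cX$. So it has $d$ distinct linear factors. Hence $\deg C\geq d=\deg D$, and $D/C$ is a non-zero constant.
\qed

\section{The constant in the principal $\cA$-determinant.}\label{section:Adeterminant}
In \cite{S2} \S6 the theorem is specialized to a formula for the principal $\cA$-determinant $E_\cA$ of $\cA=\{\va_1,\ldots,\va_N\}$. For this the constant factor matters, and the two conditions do not fix it: replacing every arrow by $k$ parallel copies preserves them and multiplies $M$ and $\kappa$ by $k$. The Pl\"ucker quivers of \cite{S1} \S2 have $\kappa=\pm1$ by definition. In that case (\ref{eq:diagonal}) also determines the constant.

\begin{corollary}
Suppose moreover that $\ZN/\LL$ is torsion free and that $\kappa=\pm1$. Then the substitution $z_e=\det(\gb_{s(e)},\gb_{t(e)})$ turns $\det\KP^c(\vz,\vu)$ into $\pm E_\cA(\vu)$.
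\end{corollary}

\proof
A variety and its Chow form have the same degree (\cite{GKZ} Ch.~3 Proposition 2.2), so $\deg\cX=d$. Let $b_1,b_2$ be the rows of $B$, and scale $C(x,y)$ to have coprime integer coefficients. Then \cite{DS} Proposition 3.2 states that
$E_\cA(\vu)=\pm(u_1\cdots u_N)^d\,C(\vu^{-1}b_1,\vu^{-1}b_2)$.
By (\ref{eq:translate}) it remains to see that $D=\pm C$, i.e.\ that $D$ is non-zero modulo every prime $\ell$.

The Hilbert function of the toric variety $\cX$ counts sums of the $\va_i$, so $\cX$ has degree $d$ over $\ol{\mathbb F}_\ell$ as well. By Bertini's theorem a general plane over that field meets it transversally in $d$ points of the open orbit. Since $B$ has rank $2$ modulo $\ell$, this plane has the properties listed in Proposition \ref{prop:plane}. The identities (\ref{eq:kernel}) and (\ref{eq:pairing}) hold over $\ol{\mathbb F}_\ell$ with $\kappa=\pm1$. Hence so does (\ref{eq:diagonal}), and $D\not\equiv0\bmod\ell$.
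\qed

\section{Two examples.}\label{section:examples}
For the quiver of $\PP^2$ in \cite{S1} one has $N=3$ and $\gb_1=(2,1)$, $\gb_2=(-1,1)$, $\gb_3=(-1,-2)$. Here $\va_0=3(\va_2+\va_3)$ and $d=3$, and $\delta=\va_2-\va_1$ is a torsion element of order $3$. The cells are triangles. The white ones have labels $m\delta$ and the black ones $\va_2+\va_3+m\delta$, for $m=0,1,2$, and
$$
M=\left[\begin{array}{ccc}
Y_{23}&Y_{31}&Y_{12}\\ Y_{12}&Y_{23}&Y_{31}\\ Y_{31}&Y_{12}&Y_{23}
\end{array}\right]\,.
$$
The variety $\cX$ consists of the three points $[1:\zeta:\zeta^2]$ with $\zeta^3=1$, and $E=\CC^3$. The vectors $r_p$ are $(1,\zeta,\zeta^2)^t$. So (\ref{eq:diagonal}) is the diagonalization of a circulant matrix by the discrete Fourier transform, and
$$
\det M=\prod_{\zeta^3=1}(Y_{23}+\zeta Y_{31}+\zeta^2Y_{12})\,.
$$

The second example concerns the meaning of connectedness in Condition \ref{condition P}. Suppose that only the graph is required to be connected. Since the surface was used only to obtain (\ref{eq:size}), Theorem \ref{thm:main} and its proof remain valid whenever $\sharp\Pb=d$. In all other cases the determinant is identically zero. Indeed, a term in its expansion selects one arrow from every cell, and summing the first equation of (\ref{eq:labels}) over these arrows gives $2\,\sharp\Pb=\ol{h}(\va_0)=2d$. So our proof covers every case in which the conclusion is true.

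The degenerate case does occur under this weaker reading. Let $\LL$ consist of all vectors in $\ZZ^3$ with coordinate sum $0$, so that $\ZZ^3/\LL=\ZZ$ and $\va_0=2$. Take four copies of the cycle $1\to2\to3\to1$ on the same three nodes. Make two of them white cells with label $4$, and their concatenation a black cell with label $6$. Make the other two black cells with label $2$, and their concatenation a white cell with label $0$. Then (\ref{eq:labels}) holds, but $\sharp\Pb=\sharp\Pw=3$ while $d=1$.

\end{document}
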